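# Extending the Scalar Leptoquark Reach of a Muon Collider via Muon–Antiquark Fusion and Right-Handed Neutrino-Assisted Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar leptoquark (sLQ) doublet $\widetilde R_2(\mathbf 3,\mathbf 2,1/6)$ can couple to a muon with strength $Y_{12}$ and to a right-handed neutrino (RHN) $N$ with strength $Z_{11}$. The best existing projection for RHN-assisted decays at a 10 TeV muon collider reaches an sLQ mass of 6.0 TeV with $\mathcal O(1)$ couplings. We study a production mode that this search does not select: the fusion $\mu^-\bar d\to\widetilde R_2^{-2/3}\to N\bar u$, with the antiquark radiated by the other beam. We derive its leading-order rate analytically. For $M_N=50$ GeV, the RHN decays about 10 cm from the beam at the edge of sensitivity. With $10~\text{ab}^{-1}$ and $Z_{11}=1$, a displaced-vertex search reaches $5\sigma$ at $Y_{12}=0.06,\ 0.09,\ 0.18,\ 0.30$ for sLQ masses of $5,\ 6,\ 8,\ 9$ TeV. At 6 TeV this is an order of magnitude below the previous direct reach and a factor of four below an idealized dijet count. The mass reach at unit couplings becomes 9.7 TeV. These parton-level projections assume a 50% reconstruction efficiency and one background event. A prompt search for $M_N=500$ GeV reaches 8–9 TeV for 100–10 background events.

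## I. Introduction

Leptoquarks connect quarks to leptons and arise in theories that unify the two [1, 2]. Some of them also couple to RHNs. Their decays can then produce RHNs without the small active–sterile mixing that limits production in the minimal seesaw. This has been studied at $ep$ colliders [3, 4] and at the HL-LHC [5].

A muon collider [6] can probe much heavier states. Saha, Bhaskar, Dev and Mitra [7] analyzed $\widetilde R_2$ with an RHN at such a machine. With $\mathcal O(1)$ couplings, their single-production search reaches 3.0 (6.0) TeV at $\sqrt s=5$ (10) TeV. They also studied $t$-channel sLQ exchange in dijet production. Their direct search requires two muons with $|\eta|<2.4$. It therefore rejects events in which a beam muon emits a quasi-real photon and continues down the beam pipe.

Single leptoquark production by such photons is well known [8–10]. It has been applied to muon colliders in Refs. [11–13], for decays to a Standard Model (SM) lepton and a jet. Han, Low, Wu and Xie [13] find a reach above 8 TeV for large enough couplings. That final state sits on a SM continuum, and its branching ratio (BR) is small when $Y_{12}\ll Z_{11}$. Displaced RHNs from $\widetilde R_2$ decay were proposed for the LHeC by Cottin et al. [4]. Displaced sterile neutrinos of a different origin were studied at muon colliders in Ref. [14].

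In this work, we combine the production mechanism of Refs. [8–13] with the RHN signatures of Refs. [4, 7]. To our knowledge, the resulting channel has not been analyzed at a muon collider. Its rate scales as $Y_{12}^2$ and carries two large logarithms. We compute the rate and the geometric acceptances analytically. No simulation is used, so the reconstruction efficiency and the background count are inputs, which we motivate and then vary.

Sections II and III describe the couplings and decays. Section IV sets out the sensitivities to be improved on. Section V derives the production rate, and Sections VI and VII give the search strategy and statistical method. We present the results in Section VIII and conclude in Section IX. Appendices A and B contain the integrals.

## II. Leptoquark couplings

We use the model of Ref. [7]. Up to signs that do not affect the rates,

$$
-\mathcal L\supset Y_{12}\left(\bar d_R\mu_L\widetilde R_2^{2/3}+\bar d_R\nu_{\mu L}\widetilde R_2^{-1/3}\right)+Z_{11}\left(\bar u_LN_R\widetilde R_2^{2/3}+\bar d_LN_R\widetilde R_2^{-1/3}\right)+\text{H.c.}\tag{1}
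$$

The couplings are real, $N$ is a Majorana fermion, and both sLQ components have mass $M$. We neglect quark mixing and take the active–sterile mixing to be $V_{\mu N}=10^{-6}$. Throughout, $\tau=M^2/s$. Unless stated otherwise, $\sqrt s=10$ TeV and the integrated luminosity is $\mathcal L=10~\text{ab}^{-1}$.

## III. Decay modes

For $M_N\ll M$, the widths of $\widetilde R_2^{2/3}$ into $\mu d$ and $Nu$ are $Y_{12}^2M/16\pi$ and $Z_{11}^2M/16\pi$. The signal will be proportional to

$$
\lambda^2\equiv Y_{12}^2\,\text{BR}(\widetilde R_2\to Nj)=\frac{Y_{12}^2Z_{11}^2}{Y_{12}^2+Z_{11}^2}.\tag{2}
$$

The RHN decays through an off-shell sLQ. For $N\to\mu^-u\bar d$, the squared amplitude summed over spins and colors is $3Y_{12}^2Z_{11}^2\,m_{\mu d}^2(M_N^2-m_{\mu d}^2)/M^4$. With $y_{ij}=m_{ij}^2/M_N^2$,

$$
d\Gamma=\frac{3Y_{12}^2Z_{11}^2M_N^5}{512\pi^3M^4}\;y_{\mu d}(1-y_{\mu d})\,dy_{\mu d}\,dy_{ud}.\tag{3}
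$$

The integral over the Dalitz triangle is $1/12$. The four channels $\mu^-u\bar d$, $\mu^+\bar ud$, $\nu d\bar d$ and $\bar\nu d\bar d$ have equal widths, so

$$
\Gamma_N=\frac{Y_{12}^2Z_{11}^2M_N^5}{512\pi^3M^4},\qquad \text{BR}(N\to\mu jj)=\frac12 ,\tag{4}
$$

in agreement with Ref. [4]. Decays through $V_{\mu N}$ contribute less than 1% at every point quoted below.

Let $\theta^*$ be the RHN polar angle in the sLQ rest frame. The mean transverse decay length is $\ell_0\sin\theta^*$, where

$$
\ell_0=\frac{M}{2M_N\Gamma_N}=\frac{0.78~\text{mm}}{Y_{12}^2Z_{11}^2}\left(\frac{M}{6~\text{TeV}}\right)^5\left(\frac{50~\text{GeV}}{M_N}\right)^6 .\tag{5}
$$

Ref. [7] treats the RHN decay as prompt. This holds for its 500 GeV benchmark. For its 50 GeV benchmark, $M=6$ TeV and $Y_{12}Z_{11}=0.1$ give $\ell_0\approx8$ cm.

## IV. Sensitivity of earlier direct and indirect searches

We focus on $M\ge5$ TeV, where pair production is closed and direct LHC searches [15, 16] run out of reach. In this range, the direct search of Ref. [7] needs $\mathcal O(1)$ couplings. The dijet channel is more sensitive to $Y_{12}$, so we also compare with it.

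With $y=-t/s$ and $s\gg m_Z^2$,

$$
\frac{d\sigma(\mu^+\mu^-\to q\bar q)}{dy}=\frac{3}{16\pi s}\left[(A_{LL}^2+A_{RR}^2)(1-y)^2+(A_{LR}^2+A_{RL}^2)y^2\right].\tag{6}
$$

In the SM, $A_{ab}=g^2T^3_aT^3_b+g'^2h_ah_b$, where $h$ is the hypercharge. We use $g^2=0.427$ and $g'^2=0.122$. Four flavors then give 5.30 fb, compared with 5.28 fb in Ref. [7].

After a Fierz transformation, sLQ exchange modifies only the $\mu_Ld_R$ amplitude:

$$A_{LR}=\frac{g'^2}{6}-\frac{Y_{12}^2}{2(\tau+y)} .$$

The shift in the cross-section is

$$
\Delta\sigma=\frac{3}{16\pi s}\left[\frac{Y_{12}^4}{4}I_2-\frac{g'^2Y_{12}^2}{6}I_1\right],\qquad I_n=\int_0^1\frac{y^2\,dy}{(\tau+y)^n}.\tag{7}
$$

For $Y_{12}=1$, the first term is 53.3 fb at $M=1$ TeV and 29.3 fb at $M=4$ TeV. These are the signal cross-sections of Ref. [7]. The second term is the interference, which is destructive here. Such terms are included in, for example, Refs. [11, 12, 17].

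As a benchmark, we take a dijet count with full acceptance, perfect heavy-flavor rejection and no systematic error. The $u,d,s$ background is 3.56 fb, so $5\sigma$ requires $|\Delta\sigma|=0.094$ fb. Since $I_1^2\le I_2/3$, the deficit never exceeds 0.032 fb, and only an excess can be discovered. Solving Eq. (7) gives $Y_{12}=0.33$–$0.44$ for $M=5$–$9.5$ TeV (Table II). Dropping the interference, as in Ref. [7], would give $0.25$–$0.34$.

## V. Production of $\widetilde R_2$ at a muon collider

We consider the chain

$$
\mu^+\to\mu^+\gamma^*,\qquad\gamma^*\to d\bar d,\qquad\mu^-\bar d\to\widetilde R_2^{-2/3}\to N\bar u ,\tag{8}
$$

and its charge conjugate. The scattered muon and the spectator quark need not be observed.

The squared fusion amplitude, averaged over spins and colors, is $Y_{12}^2M^2/4$. Hence

$$
\hat\sigma(\mu^-\bar d\to\widetilde R_2^{-2/3})=\frac{\pi Y_{12}^2}{4}\,\delta(\hat s-M^2).\tag{9}
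$$

Two standard results give the antiquark flux. The number of transverse photons with momentum fraction $x$ and virtuality $Q^2\ge Q_{\min}^2=m_\mu^2x^2/(1-x)$ is [18]

$$
dn_\gamma=\frac{\alpha}{2\pi}\,dx\,\frac{dQ^2}{Q^2}\left[P_\gamma(x)-\frac{2(1-x)}{x}\frac{Q^2_{\min}}{Q^2}\right],\qquad P_\gamma(x)=\frac{1+(1-x)^2}{x}.\tag{10}
$$

Such a photon yields a $\bar d$ with momentum fraction $z$ and relative transverse momentum $k$ with probability [19]

$$
dP=\frac{\alpha}{2\pi}\,3e_d^2\,P_q(z)\,dz\,\frac{k^2\,dk^2}{[k^2+z(1-z)Q^2]^2},\qquad P_q(z)=z^2+(1-z)^2 .\tag{11}
$$

We keep only the region $k_0^2<k^2<w_0\,xs(1-z)^2$, with $k_0=1$ GeV and $w_0=0.1$. The lower limit avoids the hadronic structure of the photon. The upper limit keeps the splitting nearly collinear.

Appendix A shows that, in this approximation, the number density of antiquarks with fraction $\tau=xz$ is at least

$$
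F(\tau)=\frac13\left(\frac{\alpha}{2\pi}\right)^2\int_\tau^1\frac{dx}{x}\,P_\gamma(x)P_q(z)\,\frac{L_qL_\gamma}{2},\qquad z=\frac{\tau}{x},\tag{12}
$$

where

$$
L_q=\ln\frac{w_0\,s\,x(1-z)^2}{k_0^2},\qquad L_\gamma=\ln\frac{w_0\,s\,k_0^2(1-x)^2}{m_\mu^4\,x\tau^2}-4 .
$$

It is convenient to write $F=\frac13(\alpha/2\pi)^2S\,D$. Here $D$ is the weighted mean of $L_qL_\gamma/2$, and

$$
S(\tau)=\int_\tau^1\frac{dx}{x}P_\gamma P_q=\frac{4}{3\tau}+1-\tau-\frac{4\tau^2}{3}+2(1+\tau)\ln\tau .
$$

Adding the two beams, we obtain

$$
\sigma(\mu^+\mu^-\to Nj+X)=\lambda^2\sigma_0,\qquad\sigma_0=\frac{\pi}{2s}F(\tau)=\frac{\alpha^2}{24\pi s}\,S(\tau)\,D(\tau).\tag{13}
$$

Table I lists the values for $\alpha=1/137$.

**Table I.** Fusion rates from Eq. (13). The yield $n=\sigma_0\mathcal L$ is per unit $\lambda^2$, before cuts. The last column is for $\sqrt s=5$ TeV and $3~\text{ab}^{-1}$.

| $M/\sqrt s$ | $S$ | $D$ | $\sigma_0$ (fb) | $n$ | $n$ (5 TeV) |
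|---|---|---|---|---|---|
| 0.50 | 2.534 | 140 | 0.97 | 9730 | 9700 |
| 0.60 | 1.392 | 130 | 0.50 | 4990 | 4950 |
| 0.70 | 0.785 | 120 | 0.26 | 2590 | 2550 |
| 0.80 | 0.433 | 107 | 0.127 | 1270 | 1240 |
| 0.90 | 0.198 | 86 | 0.047 | 471 | 447 |
| 0.95 | 0.0985 | 68 | 0.018 | 184 | 170 |
| 0.97 | 0.0593 | 56 | 0.0092 | 92 | 82 |

The remaining approximations are as follows.

- **Finite width.** For couplings up to unity, $\Gamma/M\le4\%$. The Breit–Wigner cross-section averages $\tau F(\tau)$ over a symmetric Lorentzian. Table I shows that $\tau F$, continued by zero above $\tau=1$, is convex. The averaging therefore does not lower the rate, apart from far tails of relative size $\Gamma/M$.
- **$Z$ exchange.** This multiplies the photon amplitude by $1+cQ^2/(Q^2+m_Z^2)$, with $c=-0.35$ for $\mu_L$ and $c=0.30$ for $\mu_R$. The mean of the two squared factors lies between 0.99 and 1.06, and we neglect the effect.
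- **Omitted production.** We drop longitudinal photons, $k<k_0$, wide-angle spectators and $W$-induced production. Each would add events.
- **Higher orders.** Like Ref. [7], we work at leading order. QCD evolution and initial-state radiation reduce the flux at large $\tau$ [20]. We have not computed them, and Section VIII shows the effect of halving the signal.

## VI. Search strategy for $\widetilde R_2$ at the muon collider

We use only the decay $N\to\mu^\pm jj$. The sLQ decays isotropically and has rapidity $\frac12\ln(1/\tau)\le0.69$. For $|\cos\theta^*|<0.9$, both the RHN and the recoil jet then have $|\eta|<2.2$. In both searches we assume an overall reconstruction efficiency $\epsilon=0.5$, in addition to the acceptances derived below.

### A. Displaced decays, $M_N=50$ GeV

We require:

- a vertex at transverse distance between $r_1=1$ mm and $r_2=300$ mm;
- at least five tracks at this vertex, including a muon with $p_T>50$ GeV, with invariant mass above 10 GeV;
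- no hard prompt track along the flight direction;
- a prompt recoil jet, with total mass above 4 TeV and $|\cos\theta^*|<0.9$.

The probability of a decay in the fiducial region is the average of $e^{-r_1/(\ell_0\sin\theta^*)}-e^{-r_2/(\ell_0\sin\theta^*)}$. On the accepted range, $\langle1/\sin\theta^*\rangle=\arcsin(0.9)/0.9=1.244$. We apply Jensen's inequality to the first term and $\sin\theta^*\le1$ to the second. The probability is then at least

$$
P(\ell_0)=e^{-1.244\,r_1/\ell_0}-e^{-r_2/\ell_0}.\tag{14}
$$

The total selection efficiency is

$$
\epsilon_{\rm disp}=\tfrac12\times0.9\times\epsilon\times P(\ell_0)=0.225\,P(\ell_0).\tag{15}
$$

No long-lived SM particle is heavier than 10 GeV, so the background is instrumental. ATLAS has measured the rate of such vertices in jets, for $4<r<300$ mm and with a material veto [21]. The probability per jet is at most $2\times10^{-6}$ for a loose selection. It falls by a factor $0.038\pm0.022$ for five tracks and a mass above 10 GeV.

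By Eq. (6), annihilation into six quark flavors has a cross-section of 7.9 fb and gives $1.6\times10^5$ jets. We allow for $5\times10^5$ hard jets in total. The ATLAS rate would then give 0.04 events, before the muon requirement and the prompt-track veto.

Our jets are harder than those at ATLAS, and a muon collider has beam-induced backgrounds, so this number is only a guide. We adopt $N_B=1$ and also quote results for $N_B=10$.

### B. Prompt decays, $M_N=500$ GeV

The RHN candidate consists of an isolated muon and two subjets. We require:

- a candidate mass within 10% of $M_N$, and a candidate-plus-recoil mass within 10% of $M$;
- missing transverse momentum below 10% of the candidate $p_T$, and $|\cos\theta^*|<0.8$;
- $y_{ij}>0.1$ for all three pairs;
- a light-cone momentum fraction $\zeta_i>0.05$ for each of the three constituents.

The third cut means $m_{ij}>158$ GeV. It removes jet pairs from $W$, $Z$ and Higgs decays, and $\mu b$ pairs from top decays. By Eq. (3), it keeps a signal fraction

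$$
12\int_{0.1}^{0.8}y(1-y)(0.8-y)\,dy=0.573 .
$$

The spin asymmetries of the $\mu^+$ and $\mu^-$ channels cancel, so their sum is isotropic. Each $\zeta_i$ is then uniform on $(0,1-y_{jk})$ and fails the last cut with probability $0.05/(1-y_{jk})$. Integrating $1/(1-y_{jk})$ over the accepted region, with weight $12y_{\mu d}(1-y_{\mu d})$, gives 0.980 for the pair $\mu d$ and 0.899 for each other pair. By the union bound, the acceptance is at least $0.573-0.05\times2.78=0.434$. Hence

$$
\epsilon_{\rm prompt}=\tfrac12\times0.8\times0.434\times\epsilon=0.087 .\tag{16}
$$

For the background we have only a collinear estimate. Per unit of $\ln m^2$, a quark emits a gluon with momentum fraction above 0.05 with probability $p_g\approx4.6\,\alpha_sC_F/2\pi\approx0.1$. For a $W$ decaying to $\mu\nu$, the corresponding probability is $p_W\approx4.6\times0.11\,\alpha_2/4\pi\approx1.4\times10^{-3}$. The mass cuts leave a logarithmic area of about $0.4\times\ln10=0.9$ for each ordering of two emissions. Before the cut on the total mass, this gives two contributions:

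1. There are $1.2\times10^5$ central quark jets. Each emits a $W$ and a gluon with probability $2\times0.9\,p_gp_W$, which gives about 30 events.
2. There are about 2800 central decays $t\to b\mu\nu$. Each comes with two hard gluons with probability $0.9\,p_g(p_g+0.2)$, where 0.2 accounts for $g\to gg$. This gives about 80 events before any $b$ veto.

For $M\le8$ TeV, these events enter the total-mass window only after hard initial-state radiation. This costs a factor

$$
\frac\alpha\pi\left(\ln\frac{s}{m_\mu^2}-1\right)\int_{0.8\tau}^{1.35\tau}\frac{1+u^2}{u(1-u)}\,du=0.04\text{–}0.14 .
$$

We therefore expect $N_B\sim10$ for $M\le8$ TeV and $N_B\sim100$ closer to threshold, and we show both. We have not evaluated purely electroweak sources, so these values are not upper bounds.

## VII. Methodology

As in Ref. [7], the significance is [22]

$$
\mathcal Z=\sqrt{2(N_S+N_B)\ln(1+N_S/N_B)-2N_S}.\tag{17}
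$$

For $N_B=1,\ 10,\ 100$, reaching $\mathcal Z=5$ requires $N_S=8.3,\ 19.6,\ 54$. The signal yields are

$$
N_S^{\rm disp}=0.225\,n\,\lambda^2P(\ell_0),\qquad N_S^{\rm prompt}=0.087\,n\,\lambda^2 .\tag{18}
$$

For example, take $M=6$ TeV, $Z_{11}=1$ and $Y_{12}=0.0892$. Then $\lambda^2=7.9\times10^{-3}$, $\ell_0=98$ mm and $P=0.94$, so $N_S^{\rm disp}=8.3$.

Both $\lambda^2$ and $P$ are log-concave functions of $Y_{12}^2$. The couplings that can be discovered therefore form a single interval. For $N_B=1$ and every mass in Table II, this interval extends at least to $Y_{12}=1$.

## VIII. Results and Discussion

Table II contains our main result.

**Table II.** Smallest $Y_{12}$ giving $5\sigma$ for $Z_{11}=1$. A dash means that $Y_{12}>1$ is needed. The direct search of Ref. [7] requires $\mathcal O(1)$ couplings at 5–6 TeV and reaches no further.

| $M$ (TeV) | Displaced, $N_B=1$ | Displaced, $N_B=10$ | Prompt, $N_B=10$ | Prompt, $N_B=100$ | Dijet count |
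|---|---|---|---|---|---|
| 5 | **0.063** | 0.097 | 0.15 | 0.26 | 0.33 |
| 6 | **0.089** | 0.14 | 0.22 | 0.38 | 0.35 |
| 7 | **0.13** | 0.19 | 0.31 | 0.56 | 0.38 |
| 8 | **0.18** | 0.28 | 0.46 | 0.98 | 0.40 |
| 9 | **0.30** | 0.49 | 0.96 | – | 0.43 |
| 9.5 | 0.51 | – | – | – | 0.44 |

**Mass reach.** For $Y_{12}=Z_{11}=1$ and $M=9.7$ TeV, we have $\ell_0=8.6$ mm and $P=0.87$, so $N_S^{\rm disp}=8.9$. The RHN-assisted reach thus rises from 6.0 TeV to 9.7 TeV. The prompt search reaches 9.0 TeV for $N_B=10$ and 8.0 TeV for $N_B=100$. At $\sqrt s=5$ TeV, the same two background counts give about 4.5 TeV and 4.0 TeV, compared with 3.0 TeV in Ref. [7].

**Comparison with dijets.** The displaced search probes couplings smaller than the dijet count by factors of 5, 4, 3, 2.2 and 1.4 at $M=5,6,7,8,9$ TeV.

At 5 and 6 TeV, no refinement of the unpolarized tree-level dijet analysis closes this gap. Suppose that the flavor and the quark direction were known in every event. For $Y_{12}^2\le4g'^2\tau/3$, Eq. (6) gives

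$$
\chi^2=\mathcal L\int_0^1dy\,\frac{(d\Delta\sigma/dy)^2}{d\sigma^{\rm SM}_{d\bar d}/dy}\le\frac{3\mathcal LY_{12}^4}{16\pi s}\int_0^1\frac{y^4\,dy}{(\tau+y)^2\,[26.6(1-y)^2+2y^2]} .\tag{19}
$$

The last integral is 0.072 at 5 TeV and 0.059 at 6 TeV. At our $N_B=1$ discovery thresholds, this ideal analysis would give at most $1.6\sigma$ and $3.0\sigma$.

**Comparison with the $\mu j$ resonance.** The channel of Refs. [12, 13] shares the production rate of Eq. (13), and its yield is $n\lambda^2Y_{12}^2/Z_{11}^2$. At the same thresholds, this is 0.15, 0.3, 0.6, 1.3 and 3.4 events for $M=5,\dots,9$ TeV. These yields are before cuts and lie on top of SM $\mu q\to\mu q$ scattering. That channel cannot give a discovery at these points.

**Sensitivity to $Z_{11}$.** Equation (18) is symmetric under $Y_{12}\leftrightarrow Z_{11}$, so Table II also gives the reach in $Z_{11}$ for $Y_{12}=1$. For the benchmark $Y_{12}=0.3$ of Ref. [7] and $M=6$ TeV, the displaced search reaches $Z_{11}=0.14$. The tree-level dijet rate does not depend on this coupling.

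**Dependence on the inputs.** Suppose that higher orders or a poorer efficiency halve the signal. The displaced thresholds for $N_B=1$ then become 0.12 at 6 TeV and 0.25 at 8 TeV, and the mass reach becomes 9.5 TeV. If instead the background is ten times larger, the displaced search still improves on the dijet count up to 8 TeV.

**Where there is no gain.** Above about 9.3 TeV, dijets remain the best probe of $Y_{12}$, although they reveal neither the sLQ resonance nor the RHN. At $\sqrt s=5$ TeV, a 50 GeV RHN is too short-lived for our vertex selection over the lower part of the mass range, and we claim no displaced reach for that machine. For the 2 TeV RHN benchmark of Ref. [7], Eq. (13) applies with $Z_{11}^2\to Z_{11}^2(1-M_N^2/M^2)^2$. Our background estimate does not, so we make no projection for it.

## IX. Conclusions

We have computed RHN production through muon–antiquark fusion into $\widetilde R_2$. At a 10 TeV muon collider, it gives about $5000\,\lambda^2$ events at $M=6$ TeV and about $500\,\lambda^2$ events at $M=9$ TeV. A search that requires two central muons misses most of them.

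For a 50 GeV RHN, a displaced-vertex search extends the RHN-assisted $5\sigma$ reach from 6.0 TeV to 9.7 TeV. It also lowers the coupling needed at 6 TeV from $\mathcal O(1)$ to about 0.09. For $Z_{11}=1$ and $5\le M\le9$ TeV, it is more sensitive than the earlier direct search, the $\mu j$ resonance and the dijet count.

The rates and geometric acceptances are derived at leading order. The reach is conditional on the stated efficiency and background counts. Confirming those inputs requires a detector simulation of collimated TeV-scale displaced decays with beam-induced background.

## Appendix A: The antiquark flux

Define $Q_*^2=k^2/[z(1-z)]$ and $\rho=Q_{\min}^2/Q_*^2$. Equation (11) is then proportional to $(dk^2/k^2)(1+Q^2/Q_*^2)^{-2}$. The integral over the photon virtuality is

$$
G=\int_{Q_{\min}^2}^\infty\frac{dQ^2}{Q^2}\,\frac{P_\gamma(x)-\frac{2(1-x)}{x}\frac{Q_{\min}^2}{Q^2}}{(1+Q^2/Q_*^2)^2}.
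$$

It converges at $Q^2\sim Q_*^2$, so the kinematic upper limit gives only a power correction.

The first term equals $P_\gamma[\ln(1+1/\rho)-1/(1+\rho)]$, which is at least $P_\gamma[\ln(1/\rho)-1]$. The magnitude of the second term is at most $2(1-x)/x\le P_\gamma$. Therefore

$$
G\ge P_\gamma(x)\,L(k^2),\qquad L(k^2)=\ln\frac{k^2(1-x)}{m_\mu^2x^2z(1-z)}-2 .
$$

With $K^2=w_0xs(1-z)^2$,

$$
\int_{k_0^2}^{K^2}\frac{dk^2}{k^2}\,L(k^2)=\frac12\ln\frac{K^2}{k_0^2}\,\left[L(K^2)+L(k_0^2)\right]=\frac12L_qL_\gamma .
$$

Where $K<k_0$, the region is empty and the true contribution is zero. There $L_q<0<L_\gamma$ for all masses in Table I, so the inequality still holds. Integrating over $x$ and $z$ with $\delta(\tau-xz)$, and using $3e_d^2=1/3$, gives Eq. (12).

As a check, we compare with the full tree-level cross-section for $\mu^-\gamma\to\widetilde R_2^{-2/3}d$ with a real photon [8, 9]. Let $\hat s=xs$, and let $v\hat s$ be the virtuality of the exchanged quark. The cross-section can be written as

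$$
\frac{d\sigma}{dv}=\frac{3\alpha Y_{12}^2}{8\hat s}\,\frac{z^2+(1-z-v)^2}{v}\left(\frac{1/3-v}{1-v}\right)^2 .
$$

Its $v\to0$ limit reproduces the product of Eqs. (9) and (11) at $Q^2=0$, including the normalization. Our region corresponds to $v<0.113(1-z)$, where the ratio to that limit exceeds $1-7v$. The neglected terms thus reduce the $k^2$ logarithm by less than $0.8(1-z)$, which changes $F$ by about 3% or less.

## Appendix B: Evaluation of Table I

Set $x=\tau^\xi$ and $W=P_\gamma P_q$. Then

$$
SD=\ln(1/\tau)\int_0^1d\xi\;W\,\frac{L_qL_\gamma}{2} .
$$

We use the three-point Gauss rule, with nodes $0.1127,\ 0.5,\ 0.8873$ and weights $5/18,\ 8/18,\ 5/18$. This rule overestimates $\int_0^1\ln\xi\,d\xi$ by 0.0523. We correct for the two end-point logarithms by subtracting

$$
0.0523\left[(WL_q)_{\xi=0}+(WL_\gamma)_{\xi=1}\right].
$$

For $\tau=0.36$, the nodes give $W=0.589,\ 1.005,\ 2.705$ and $L_qL_\gamma/2=140.9,\ 150.4,\ 124.0$. The weighted sum is 183.4, and the correction is $0.0523\,(8.2+91.2)=5.2$. Hence $SD=182$. The next end-point terms, of the form $\xi\ln\xi$, lower this to 181, so $D=130$. These terms are below 1% for every entry of Table I. The same rule reproduces the closed form of $S(\tau)$ to 0.3%.

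## References

[1] J. C. Pati and A. Salam, Phys. Rev. D **10**, 275 (1974).

[2] I. Doršner, S. Fajfer, A. Greljo, J. F. Kamenik and N. Košnik, Phys. Rept. **641**, 1 (2016).

[3] S. Mandal, M. Mitra and N. Sinha, Phys. Rev. D **98**, 095004 (2018).

[4] G. Cottin, O. Fischer, S. Mandal, M. Mitra and R. Padhan, JHEP **06**, 168 (2022), arXiv:2104.13578.

[5] S. Saha, A. Bhaskar and M. Mitra, arXiv:2603.01903.

[6] International Muon Collider Collaboration, arXiv:2504.21417.

[7] S. Saha, A. Bhaskar, P. S. B. Dev and M. Mitra, arXiv:2509.04579.

[8] J. L. Hewett and S. Pakvasa, Phys. Lett. B **227**, 178 (1989).

[9] F. Cuypers, arXiv:hep-ph/9508397.

[10] M. A. Doncheski and S. Godfrey, arXiv:hep-ph/9612385.

[11] P. Asadi, R. Capdevilla, C. Cesarotti and S. Homiller, arXiv:2104.05720.

[12] A. Azatov et al., arXiv:2205.13552.

[13] T. Han, M. Low, T. A. Wu and K. Xie, JHEP **06**, 109 (2025), arXiv:2502.20443.

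[14] Q. Bi et al., arXiv:2409.17243.

[15] ATLAS Collaboration, JHEP **10**, 112 (2020).

[16] CMS Collaboration, arXiv:2608.28377.

[17] A. Glioti, D. Marzocca and A. Wulzer, arXiv:2509.08132.

[18] V. M. Budnev, I. F. Ginzburg, G. V. Meledin and V. G. Serbo, Phys. Rept. **15**, 181 (1975); S. Frixione, M. L. Mangano, P. Nason and G. Ridolfi, Phys. Lett. B **319**, 339 (1993).

[19] N. N. Nikolaev and B. G. Zakharov, Z. Phys. C **49**, 607 (1991).

[20] T. Han, Y. Ma and K. Xie, arXiv:2103.09844; F. Garosi, D. Marzocca and S. Trifinopoulos, arXiv:2303.16964.

[21] ATLAS Collaboration, arXiv:2301.13866.

[22] G. Cowan, K. Cranmer, E. Gross and O. Vitells, Eur. Phys. J. C **71**, 1554 (2011).
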